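\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lemma}[Thm]{Lemma}
\theoremstyle{remark}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Rmk}[Thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\ot}{\otimes}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cV}{{\mathcal V}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\fg}{{\mathfrak g}}
\newcommand{\fB}{{\mathfrak B}}
\newcommand{\fM}{{\mathfrak M}}
\newcommand{\fQ}{{\mathfrak Q}}
\newcommand{\bM}{{\bf M}}
\newcommand{\gitW}{W/\!\!/G}
\newcommand{\affW}{W/\!\!/_{\!0}G}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Tot}{Tot}
\DeclareMathOperator{\Bun}{Bun}
\DeclareMathOperator{\Spec}{Spec}

\title[Semi-invariants and residues]{Twisted quasimaps via semi-invariants and residues}
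\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give an elementary proof of B. Kim's theorem on the moduli of stable twisted quasimaps from a smooth projective curve to a holomorphic symplectic quotient. Boundedness follows from evaluating a semi-invariant polynomial, and the symmetric obstruction theory is the Hessian of a residue. We also reprove his results on $\delta$-stable quiver bundles, with an explicit bound beyond which $\delta$-stability is quasimap stability.
\end{abstract}

\maketitle

\section{Introduction}

Let $C$ be a smooth connected complex projective curve. B. Kim \cite[Theorem 4.3]{Kim} proved that the stable twisted quasimaps of fixed degree from $C$ to a holomorphic symplectic quotient by a reductive group $G$ form a Deligne--Mumford (DM) stack of finite type with a canonical symmetric obstruction theory. His proof draws on two theories:
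\begin{itemize}
\item The reduction theory of principal bundles. Boundedness is quoted from \cite[Theorem 3.2.5]{CKM}, whose proof passes to a Borel subgroup. The later proof in \cite{CGLLZ} uses canonical parabolic reductions, the boundedness of semistable principal bundles, and a convexity argument.
\item The deformation theory of maps to an Artin stack, together with Grothendieck duality for the tangent complex. Its modern form is the theory of shifted symplectic structures \cite{PTVV, GR}.
\end{itemize}

Here each is replaced by a short calculation:
\begin{itemize}
\item We substitute the quasimap and a line subbundle of an associated vector bundle into one semi-invariant polynomial. The result is a nonzero section of a line bundle, and the nonnegativity of its degree is the required bound (Proposition \ref{bound}).
\item We differentiate a residue, and find that the moduli stack is a global critical locus in a smooth DM stack (Proposition \ref{crit}). This takes only first order deformations of $G$-bundles and Serre duality on $C$. The obstruction theory is the Hessian, so it is perfect and symmetric by construction.
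\end{itemize}

This proves the theorem for every connected reductive $G$ and every genus (Theorem \ref{main}), without the assumption of \cite{Kim} that the zero fiber of the moment map is a complete intersection. For the second part of the theorem, on torus fixed loci, we keep the valuative argument of \cite{CKM, Kim} and supply its details. For quivers, one estimate on paths (Lemma \ref{paths}) replaces the Harder--Narasimhan induction and the cohomological bounds of \cite[\S 6]{Kim}. It yields the moduli of $\delta$-stable quiver bundles (Theorem \ref{delta}) and their identification with quasimaps for an explicit range of $\delta$ (Proposition \ref{large}). The ADHM case of these results is due to Diaconescu \cite{Dia}.

Both calculations have precedents. Bounding a degree by a nonvanishing invariant is classical \cite{RR}, and is how \cite[\S 3.2]{CKM} shows that a quasimap has nonnegative degree. Our addition is to make the subbundle a second argument of the invariant. The residue is a finite dimensional version of the functional $\int_C\langle y,\bar\partial_A x\rangle$ of \cite{Dia, KL, Na}, and an instance of the fiberwise linear function of Jiang and Thomas \cite[\S 2]{JT}. Global critical presentations of based quasimaps from $\mathbb P^1$ to quiver varieties were found by Tamagni \cite{Ta} and by Botta and Tamagni \cite{BT}, who also suggest trading the Dolbeault resolution for smaller ones. Auxiliary divisors are used in \cite[\S 5]{CKM}, and with residue pairings in \cite{CTZ}. Our comparison of two divisors is the familiar stabilization by a quadratic form (cf.\ \cite{Jo}). Spanning a quiver bundle by paths appears, over $\mathbb P^1$, in \cite[\S 3]{Ta}.

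\section{Symplectic Quotients}

\subsection{Set-up}
Let $G$ be a connected reductive group over $\CC$ with Lie algebra $\fg$. Take finitely many representations $V_{a^+}$, $a\in A$, with duals $V_{a^-}$. The letter $b$ runs over all the indices $a^\pm$. Put $V_\pm=\bigoplus_a V_{a^\pm}$ and $X=V_+\oplus V_-$. Up to an irrelevant sign, the bilinear moment map $\mu:X\to\fg^*$ is given by
\[ \langle\mu(x,y),\xi\rangle=\langle y,\xi x\rangle,\qquad \xi\in\fg. \]
Let $W$ be the scheme $\mu^{-1}(0)$.

A polynomial $F$ on a representation is a \emph{semi-invariant} of weight $\theta\in\Hom(G,\CC^\times)$ if $F(gw)=\theta(g)F(w)$. Fix a character $\chi$. A point $w\in W$ is \emph{semistable} if $\sigma(w)\ne0$ for some semi-invariant $\sigma$ on $X$ of weight $\chi^k$, $k>0$. It is \emph{stable} if moreover its stabilizer is finite and $\sigma$ can be chosen so that all orbits in $W_\sigma=W\cap\{\sigma\neq0\}$ are closed. This defines open subsets $W^s\subset W^{ss}\subset W$.

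We use three standard facts of invariant theory \cite{MFK}. Two disjoint closed invariant subsets of an affine $G$-variety are separated by an invariant function, equal to $1$ on one and $0$ on the other. The GIT quotient $\gitW$ is projective over $\affW=\Spec\CC[W]^G$. If $W^s=W^{ss}$ and $G$ acts freely there, then $W^s\to\gitW$ is a principal $G$-bundle.

\subsection{Semi-invariants}

\begin{Lemma}\label{semi}
Let $R$ be a representation of $G$. There are finitely many semi-invariants $F_j$ on $X\oplus R$, homogeneous in each $V_b$ and homogeneous of positive degree in $R$, with no common zero on $W^s\times(R\setminus\{0\})$.
\end{Lemma}

\begin{proof}
Let $w\in W^s$, with $\sigma$ as above, and let $0\ne\ell\in R$. The subset $Gw\times R$ of the affine variety $X_\sigma\times R$ is closed. All orbits in it have dimension $\dim G$, so they are all closed. Hence some invariant function on $X_\sigma\times R$ equals $1$ on $G\cdot(w,\ell)$ and $0$ on $X_\sigma\times\{0\}$. Write it as $F/\sigma^n$ with $F$ a polynomial. The multihomogeneous components of $F$ are semi-invariants of positive degree in $R$, and one of them is nonzero at $(w,\ell)$. By Hilbert's basis theorem, finitely many of the polynomials so obtained suffice.
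\end{proof}

\section{Twisted Quasimaps}

\subsection{The moduli stack}
The stack $\Bun_G$ of principal $G$-bundles on $C$ is a smooth quasi-separated algebraic stack, locally of finite type (see e.g.\ \cite[\S 2.1]{CKM}). Write $R_P$ for the vector bundle associated to a $G$-bundle $P$ and a representation $R$. The \emph{degree} of $P$ is the homomorphism $\beta:\theta\mapsto\deg(\CC_\theta)_P$.

Fix line bundles $M_b$ on $C$ and isomorphisms $M_{a^+}\ot M_{a^-}\cong\omega_C$. Given $P$, put
\[ \cV_\pm=\bigoplus_a M_{a^\pm}\ot(V_{a^\pm})_P,\qquad\text{so that}\quad \cV_-=\cV_+^\vee\ot\omega_C. \]

\begin{Def}(\cite{Kim})
An \emph{$\bM$-twisted quasimap} is a $G$-bundle $P$ with a section $u=(x,y)$ of $\cV_+\oplus\cV_-$ such that $\mu(x,y)=0$ in $H^0(\fg_P^\vee\ot\omega_C)$. It is \emph{stable} if $u(c)\in W^s$ for some, hence for a general, point $c\in C$.
\end{Def}

Here $u$ is viewed locally as a map to $W$ by trivializing $P$, $\omega_C$ and the $M_{a^+}$. Other trivializations change $u(c)$ by $G$ and by scalings of the $V_b$ which preserve $W$. These scalings commute with $G$, so they preserve $W^s$.

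Families over a scheme $S$ are the same data on $C\times S$. The sections of a vector bundle on $C\times S$ are represented by an affine $S$-scheme of finite type. So the twisted quasimaps of degree $\beta$ form an algebraic stack $\fQ_\beta$ of finite type over $\Bun_G$. As $C\times S\to S$ is open, the stable ones form an open substack $QG_{\bM,\beta}$.

\begin{Thm}\label{main} {\em (\cite[Theorem 4.3]{Kim})}
\begin{enumerate}
\item $QG_{\bM,\beta}$ is a DM stack of finite type over $\CC$, and it has a canonical symmetric perfect obstruction theory.
\item Suppose that $G$ acts freely on $W^s=W^{ss}$. Let a torus $T$ act linearly on each $V_b$, commuting with $G$ and preserving $W$ and the twisted equation $\mu(x,y)=0$. If $(\affW)^T$ is a finite set, then $QG_{\bM,\beta}^T$ is proper over $\CC$.
\end{enumerate}
\end{Thm}

\begin{proof}
An infinitesimal automorphism of $(P,u)$ is a section $\xi$ of $\fg_P$ with $\xi u=0$. It vanishes wherever $u$ is stable, hence everywhere. So the stack is DM. Finite type is shown in \S\ref{sec-bound}, the obstruction theory is constructed in \S\ref{sec-pot} and \S\ref{sec-obs}, and (2) is shown in \S\ref{sec-T}.
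\end{proof}

\subsection{Boundedness}\label{sec-bound}

\begin{Prop}\label{bound}
For each representation $R$, the degrees of the line subsheaves of $R_P$ are bounded above, uniformly for $(P,u)\in QG_{\bM,\beta}$.
\end{Prop}

\begin{proof}
Let $F_j$ be as in Lemma \ref{semi}, of weight $\theta_j$, degree $n_{jb}$ in $V_b$ and degree $e_j>0$ in $R$. For a line subsheaf $\ell:L\to R_P$, we get sections
\[ F_j(u,\ell)\in H^0\Big(C,\ (\CC_{\theta_j})_P\ot\bigotimes_bM_b^{n_{jb}}\ot L^{-e_j}\Big). \]
At a general point of $C$, $u$ is stable and $\ell\ne0$, so one of these sections is nonzero. For that $j$,
\[ e_j\deg L\le\beta(\theta_j)+\sum_bn_{jb}\deg M_b. \qedhere \]
\end{proof}

That $QG_{\bM,\beta}$ has finite type now follows from a standard criterion.

\begin{Lemma}\label{finite}
Let $R$ be a faithful representation. An open substack of $\fQ_\beta$ on which all line subsheaves of $R_P$ have degree at most $n$ is of finite type.
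\end{Lemma}

\begin{proof}
Fix a line bundle $L$ of degree greater than $n+1$, and put $E=R_P^\vee\ot\omega_C\ot L$. Then $H^1(E(-c))=\Hom(L(-c),R_P)^*=0$ for all $c\in C$. So $E$ is globally generated with $H^1(E)=0$. Its degree is determined by $\beta$, so all these $E$ occur in a single Quot scheme.

It remains to see that $\Bun_G\to\Bun_{GL(R)}$ has finite type. A reduction of structure group to $G$ is a section of a bundle with fiber $GL(R)/G$. This variety is affine, as $G$ is reductive, so it embeds as a closed orbit in a representation of $GL(R)$. Thus the reductions form a closed subscheme of the scheme of sections of a vector bundle.
\end{proof}

\subsection{The potential}\label{sec-pot}
For an effective divisor $D\ne0$ on $C$, let $\fB_D\subset\Bun_G$ be the open substack of bundles of degree $\beta$ with
\begin{equation}\label{H1} H^1(\cV_+(D))=H^1(\fg_P(D))=0, \end{equation}
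or equivalently, by Serre duality,
\begin{equation}\label{H0} H^0(\cV_-(-D))=H^0(\fg_P^\vee\ot\omega_C(-D))=0. \end{equation}
By cohomology and base change, these groups also vanish for families in $\fB_D$ over any affine base. The $\fB_D$ increase with $D$, and every bundle of degree $\beta$ lies in one of them.

Let $\pi:C\times\fB_D\to\fB_D$ be the projection. Taking polar parts is a map of vector bundles
\[ \partial:\ \cA=\pi_*\cV_+(D)\longrightarrow\cB=\pi_*\big(\cV_+(D)/\cV_+\big). \]
The sum $\Res_D$ of the residues at the points of $D$ identifies $\cB^\vee$ with $\pi_*(\cV_-|_D)$. Let $Y\subset\Tot(\cA\oplus\cB^\vee)$ be the open substack of points with finite automorphism group. It is a smooth DM stack, and it carries the function
\[ f(P,s,t)=\langle t,\partial s\rangle=\Res_D\langle t,s\rangle. \]

\begin{Prop}\label{crit}
The map $(P,x,y)\mapsto(P,x,y|_D)$ is an isomorphism from the stack of twisted quasimaps with $P\in\fB_D$ and finite automorphism group onto the scheme-theoretic zero locus of $df$ in $Y$.
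\end{Prop}

\begin{proof}
Let $z=(P,s,t)$ be a point of $Y$ with values in an affine scheme $S$. Tangent vectors at $z$ are extensions of $z$ to $S[\epsilon]$, $\epsilon^2=0$. Recording the deformation of $P$ gives an exact sequence
\begin{equation}\label{tangent}
\Gamma(S,\cA\oplus\cB^\vee)\longrightarrow\Gamma(S,z^*T_Y)\longrightarrow H^1(C\times S,\fg_P)\longrightarrow0.
\end{equation}

The form $df$ kills the first term exactly when $\partial s=0$ and $\partial^\vee t=0$. The first equation says that $s$ is a section $x$ of $\cV_+$. By Serre duality, $\partial^\vee$ is up to sign the connecting map $H^0(\cV_-|_D)\to H^1(\cV_-(-D))$. So the second says that $t=y|_D$ for a section $y$ of $\cV_-$, which is unique by \eqref{H0}.

Assume these two equations. Choose an affine neighborhood $U\subset C$ of $D$, and let $\xi\in\Gamma(U\times S,\fg_P(D))$. Glue the trivial deformations of $P$ over $C\setminus D$ and over $U$ by $1+\epsilon\xi$. Then $x$ over $C\setminus D$ and $x+\epsilon\xi x$ over $U$ glue to a section of the deformed $\cV_+(D)$. Keeping $t$ constant over $U$, we obtain a tangent vector at $z$. On it $f$ takes the value
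\[ \Res_D\langle y,x+\epsilon\xi x\rangle=\epsilon\,\Res_D\langle\mu(x,y),\xi\rangle. \]
Its image in $H^1(C\times S,\fg_P)$ is the coboundary of the polar part of $\xi$. Every polar part in $\fg_P(D)/\fg_P$ occurs, so by \eqref{H1} every cohomology class occurs. By \eqref{tangent}, $z^*df=0$ if and only if all these residues vanish, that is, $\mu(x,y)|_D=0$. By \eqref{H0} this means $\mu(x,y)=0$.
\end{proof}

\subsection{Obstruction theory}\label{sec-obs}
Let a stack $\fM$ be open in the zero locus of a section $\sigma$ of a vector bundle $N$ on a smooth DM stack $Z$. We call $(Z,N,\sigma)$ a \emph{chart} for $\fM$. The dual $\mathbb E$ of the complex $d\sigma:T_Z|_\fM\to N|_\fM$ is then a perfect obstruction theory $\mathbb E\to\mathbb L_\fM$ \cite[\S 6]{BF1}. It is formed from the square $\sigma^{-1}(0)=Z\times_{\Tot N}Z$. So it is functorial for maps of charts, that is, maps of pairs $(Z,N)$ which respect $\sigma$ and are the identity on $\fM$.

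A perfect obstruction theory is \emph{symmetric} if it is given an isomorphism $\vartheta:\mathbb E\to\mathbb E^\vee[1]$ with $\vartheta^\vee[1]=\vartheta$. For a chart $(Y,\Omega_Y,df)$ the differential is the Hessian of $f$, which is its own transpose, and the identity maps of $T_Y$ and $\Omega_Y$ define $\vartheta$ \cite[\S 1]{BF2}.

\begin{Prop}\label{obs}
Every open DM substack $\fM\subset\fQ_\beta$ of finite type has a canonical symmetric perfect obstruction theory.
\end{Prop}

\begin{proof}
For $D$ large, $\fM$ lies over $\fB_D$, and Proposition \ref{crit} gives a chart $(Y,\Omega_Y,df)$. We need only check independence of $D$.

Let $D\le D'$, and mark the objects attached to $D'$ by primes. Over $\fB_D$ we have subbundles $\cA\subset\cA'$ and $\cB\subset\cB'$, and by \eqref{H1} the map $\partial'$ induces an isomorphism
\begin{equation}\label{iso} \cA'/\cA\cong\cB'/\cB. \end{equation}
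Let $Z\subset\Tot(\cA\oplus\cB'^\vee)$ be the preimage of $Y$. It embeds in $Y'$, it maps smoothly to $Y$ with vertical tangent bundle $(\cB'/\cB)^\vee$, and $f'|_Z$ is the pullback of $f$. So along $Z$ the form $df'$ lies in the annihilator $N\subset\Omega_{Y'}|_Z$ of $(\cB'/\cB)^\vee$. Since $\fM\subset Z$, the triple $(Z,N,df')$ is a chart which maps to the other two. On $\fM$ we get maps of complexes
\[ [T_Y\to\Omega_Y]\longleftarrow[T_Z\to N]\longrightarrow[T_{Y'}\to\Omega_{Y'}]. \]
The right map is injective, and its cokernel is the two-term complex \eqref{iso}. The left map is surjective, and its kernel is the transpose of \eqref{iso}. So both are quasi-isomorphisms, and they identify the two obstruction theories. They also identify the symmetries, because the evaluation pairings on $T_Y\ot\Omega_Y$ and $T_{Y'}\ot\Omega_{Y'}$ pull back to the same pairing on $T_Z\ot N$.

These identifications are transitive. Indeed, for $D\le D'\le D''$ the middle chart of $(D,D'')$ projects to that of $(D,D')$ and embeds in that of $(D',D'')$, compatibly with the maps to $Y$, $Y'$ and $Y''$.
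\end{proof}

This completes the proof of Theorem \ref{main}(1).

\begin{Rmk}
The obstruction theory just constructed is the one in \cite[(4.1)]{Kim}. None of our proofs uses this fact, which is seen most quickly in derived geometry. Over $\fB_D$, the derived stack $\mathbf N$ of pairs $(P,x)$ is the derived zero locus of $\partial$ in $\Tot\cA$. So the derived critical locus of $f$ is open in $\Tot(\mathbb L_{\mathbf N}[-1])$ (see \cite[Lemma 2.7]{Kinjo}, \cite[Lemma 4.4]{KKPS}). The tangent complex of $\mathbf N$ is $R\pi_*[\fg_P\to\cV_+]$, so duality gives
\[ \mathbb L_{\mathbf N}[-1]=R\pi_*\big[\cV_-\xrightarrow{\ \mu(x,\cdot)\ }\fg_P^\vee\ot\omega_C\big], \]
with $\cV_-$ in degree $0$. The total space of this complex is the derived stack of twisted quasimaps, whose cotangent complex restricts to Kim's obstruction theory.
\end{Rmk}

\subsection{The fixed locus}\label{sec-T}
Assume the hypotheses of Theorem \ref{main}(2). An automorphism of a stable quasimap is now trivial generically, hence trivial, so $QG_{\bM,\beta}$ is an algebraic space. Choose finitely many nonconstant multihomogeneous generators $h_j$ of $\CC[X]^G$. Each $h_j(u)$ is a section of a fixed tensor product $N_j$ of the $M_b$, so we have a morphism
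\[ h:QG_{\bM,\beta}\longrightarrow\bigoplus_jH^0(C,N_j). \]

Scalar multiplication on $W$ commutes with $G$ and $T$. Since $\CC^\times$ is connected, it fixes each point of the finite set $(\affW)^T$, which therefore consists of the origin alone. If $(P,u)$ is $T$-fixed, so is the image of every $u(c)$ in $\affW$, and thus $h(P,u)=0$. It now suffices to show that $h$ is proper. For then $QG_{\bM,\beta}$ is separated, and its fixed locus is a closed subspace supported on $h^{-1}(0)$.

Let $\Delta$ be the spectrum of a discrete valuation ring over $\CC$. Let $(P,u)$ be a stable quasimap over its generic point such that $h(P,u)$ extends over $\Delta$. The scheme $\Sigma=C\times\Delta$ is regular of dimension two; let $\eta$ be the generic point of its closed fiber. Trivialize $\omega_C$ and the $M_{a^+}$ on a dense open subset of $C$. Then $u$ gives a rational map $\Sigma\dashrightarrow\gitW$ whose composite to $\affW$ is regular at $\eta$. As $\gitW\to\affW$ is projective, the map itself is regular at $\eta$. Since $\gitW=[W^s/G]$, the pair $(P,u)$ has a unique extension near $\eta$ which is stable at $\eta$. It is now defined on the complement $\Sigma^\circ$ of finitely many closed points of $\Sigma$.

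We claim that quasimaps and their isomorphisms extend uniquely from any such $\Sigma^\circ$ to $\Sigma$ (for $G$-bundles this is due to \cite{CS}). By Hartogs' theorem, a section over $\Sigma^\circ$ of a scheme affine over $\Sigma$ extends uniquely. This takes care of isomorphisms, and of $u$ once $P$ is extended; the equation $\mu(u)=0$ persists by density. To extend $P$, take $R$ faithful. The bundle $R_P$ extends to a reflexive sheaf, which is locally free because $\Sigma$ is regular of dimension two. Its reduction to $G$ extends because $GL(R)/G$ is affine. So $h$ satisfies the valuative criterion, and Theorem \ref{main}(2) follows.

\section{Quiver Bundles}

\subsection{Set-up}
Take a finite quiver with arrow set $A$ and vertex set $\{0\}\sqcup I$, and a dimension vector $(v_i)$ with $v_0>0$. The indices $b=a^\pm$ are the arrows of the double quiver, with tails $tb$ and heads $hb$. Put
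\[ V_b=\Hom(\CC^{v_{tb}},\CC^{v_{hb}}),\qquad G=\prod_{i\in I}GL_{v_i},\qquad\chi=\prod_{i\in I}\det\nolimits_i. \]
A twisted quasimap is then a \emph{quiver bundle} $E$. This consists of vector bundles $E_i$ of rank $v_i$, with $E_0=\cO_C^{v_0}$, and maps $E_{tb}\to E_{hb}\ot M_b$ satisfying the moment map relation. Write
\[ E_I=\bigoplus_{i\in I}E_i,\qquad r=\rank E_I,\qquad d=\deg E_I, \]
and let $m$ be the largest of $0$ and the numbers $\deg M_b$. Let $\langle E_0\rangle\subset E$ be the smallest collection of saturated subsheaves which contains $E_0$ and is preserved by the arrows.

\begin{Lemma}\label{gen}
$E$ is stable as a quasimap if and only if $\langle E_0\rangle=E$.
\end{Lemma}

\begin{proof}
By the numerical criterion \cite[Proposition 2.5]{King}, $w\in W$ is stable if and only if $\langle\chi,\kappa\rangle>0$ for each nontrivial one-parameter subgroup $\kappa$ such that $\lim_{t\to0}\kappa(t)w$ exists. A one-parameter subgroup is a grading of the spaces $\CC^{v_i}$, with $\CC^{v_0}$ in weight $0$. The limit exists when no arrow lowers weights, and $\langle\chi,\kappa\rangle$ is the sum of the weights.

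If $\CC^{v_0}$ generates $w$, the existence of the limit forces all weights to be nonnegative, so $w$ is stable. Otherwise, weight $0$ on the subrepresentation it generates and weight $-1$ on a complement violate the criterion. Finally, $E_0$ generates $E$ at a general point of $C$ exactly when $\langle E_0\rangle=E$.
\end{proof}

\subsection{Paths}

\begin{Lemma}\label{paths}
Let $r\ge1$. Let $L_j\to E_{i_j}$, $i_j\in I$, be maps from line bundles of degree at least $n$. Let $F=\bigoplus_{i\in I}F_i\subset E_I$ be the smallest sum of saturated subsheaves which contains their images and is preserved by the arrows with both ends in $I$. Then $F$ is generically spanned by images of line bundles of degree at least $n-(r-1)m$. Consequently, every quotient sheaf $F''$ of $F$ satisfies
\[ \deg F''\ge\big(n-(r-1)m\big)\rank F''. \]
\end{Lemma}

\begin{proof}
A path $b_k\cdots b_1$ in $I$ starting at $i_j$ gives a map $L_j\ot(M_{b_1}\ot\cdots\ot M_{b_k})^{-1}\to F$ whose source has degree at least $n-km$. At the generic point of $C$, the spans obtained from paths of length at most $k$ increase strictly with $k$ until they fill $F$. So $k\le r-1$ suffices. For the last assertion, choose among these line bundles some which give a generic basis of $F''$. Their direct sum injects into $F''$ with torsion cokernel.
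\end{proof}

\section{Slope Stabilities}

Fix a vector space $K$ and an identification $\CC^{v_0}=\bar V\ot K$. As in \cite[\S 6.2]{Kim}, a \emph{subobject} $E'\subset E$ is a collection of subsheaves $E_i'\subset E_i$ preserved by the arrows, with $E_0'=\bar V'\ot K\ot\cO_C$ for a subspace $\bar V'\subset\bar V$. For $\delta>0$ and $E'\ne0$ put
\[ \nu_\delta(E')=\frac{\deg E_I'+\delta\rank E_0'}{\rank E_I'}\in(-\infty,\infty]. \]
The quiver bundle $E$ is \emph{$\delta$-stable} if $\nu_\delta(E')<\nu_\delta(E)$ for all nonzero proper subobjects, and \emph{$\delta$-semistable} if the weak inequality holds.

We assume $r\ge1$. (For $r=0$ the group is trivial, Theorem \ref{delta} needs only the openness argument below, and the four conditions of Proposition \ref{large} always hold.) Note that a proper subobject whose saturation is $E$ has smaller slope than $E$.

\begin{Thm}\label{delta} {\em (\cite[Theorem 6.6]{Kim})}
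The $\delta$-stable quiver bundles of degree $\beta$ form an algebraic space of finite type over $\CC$ with a canonical symmetric perfect obstruction theory.
\end{Thm}

\begin{proof}
By Proposition \ref{obs}, it is enough to show that they form an open substack of $\fQ_\beta$, of finite type and with trivial automorphism groups.

Openness is shown in the usual way. In a family over a scheme $S$ of finite type, the subsheaves of the $E_i$ have degrees bounded above. So the subobjects with $\nu_\delta(E')\ge\nu_\delta(E)$ have finitely many possible ranks and degrees. The nonzero proper ones are thus parametrized by finitely many closed subschemes of products of relative Quot schemes and Grassmannians of $\bar V$. These are proper over $S$, so their images in $S$ are closed.

For finite type, let $L\subset E_i$, $i\in I$, be a line subsheaf of degree $n>rm$, and let $F$ be the sheaf it generates in Lemma \ref{paths}. Then $F$ is generically spanned by line bundles of degree greater than $m$, and these have no nonzero maps to any $E_0\ot M_b$. So $F$ is a subobject with $F_0=0$, and
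\[ n-(r-1)m\le\nu_\delta(F)\le\nu_\delta(E). \]
This bounds the degrees of all line subsheaves of $E_I$, and Lemma \ref{finite} applies with $R=\bigoplus_{i\in I}\CC^{v_i}$.

An automorphism $\gamma$ of a quasimap is the identity on $E_0$. If $\gamma\ne1$, the kernel and image of $\gamma-1$ are therefore nonzero proper subobjects. Their ranks and degrees add up to those of $E$, so they cannot both have smaller slope than $E$.
\end{proof}

\begin{Prop}\label{large} {\em (cf.\ \cite[Proposition 6.10]{Kim})}
Let $v_0=\dim K$, and let $\delta>0$ satisfy
\[ \delta v_0>(r-1)(d+r^2m). \]
For a quiver bundle $E$ with these invariants, the following are equivalent:
\begin{enumerate}
\item $E$ is $\delta$-semistable;
\item $E$ is $\delta$-stable;
\item $E$ is stable as a quasimap;
\item $\langle E_0\rangle=E$.
\end{enumerate}
\end{Prop}

\begin{proof}
The implication (2) $\Rightarrow$ (1) is trivial, and (3) $\Leftrightarrow$ (4) is Lemma \ref{gen}.

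Compute slopes with $\deg^+=\deg+rm\cdot\rank$ in place of $\deg$; this adds $rm$ to all of them. Put $e=\deg^+E_I=d+r^2m$, so the hypothesis reads $\delta v_0>(r-1)e$. Apply Lemma \ref{paths}, with $n=-m$, to the maps $E_0\ot M_b^{-1}\to E_{hb}$ given by the arrows from $0$ to $I$. The resulting sheaf is $F=\langle E_0\rangle_I$, and all its quotients have $\deg^+\ge0$.

(1) $\Rightarrow$ (4): We have $F\ne0$, since otherwise $\langle E_0\rangle$ has infinite slope. If $F\ne E_I$, then $\rank F\le r-1$, and semistability gives
\[ \frac{\delta v_0}{r-1}\le\frac{\deg^+F+\delta v_0}{\rank F}\le\frac{e+\delta v_0}{r}. \]
Thus $\delta v_0\le(r-1)e$, a contradiction.

(4) $\Rightarrow$ (2): Now $F=E_I$, so $e\ge0$. Let $E'$ be a nonzero proper subobject. If $E_0'=E_0$, its saturation is $E$, so it has smaller slope. Otherwise $E_0'=0$. Since $\deg^+(E_I/E_I')\ge0$, the slope of $E'$ is then at most $e$, and $e<(e+\delta v_0)/r$ by hypothesis.
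\end{proof}

\end{document}
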